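\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\def\R{\mathbb R}
\def\cC{{\cal C}}\def\cD{{\cal D}}\def\cE{{\cal E}}\def\cF{{\cal F}}
\def\cG{{\cal G}}\def\cH{{\cal H}}\def\cK{{\cal K}}\def\cP{{\cal P}}
\def\cR{{\cal R}}\def\cS{{\cal S}}
\def\e{\varepsilon}

\begin{document}
\title{\bf Backward Stochastic Differential Equations with Borel Generators Are Solvable for Almost All Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Multi-dimensional non-Markovian backward stochastic differential equations (BSDEs) are studied with generators that are only Borel measurable in the unknowns. The generator may grow linearly, with unbounded coefficients that are sliceable in BMO, or quadratically, subject to one-sided bounds in positively spanning directions. We prove that a solution adapted to the given Brownian filtration exists for a prevalent set of data. If the generator does not involve the first unknown, a solution exists for a prevalent set of terminal values. Exceptional data occur even for a bounded scalar generator. When the generator is the sum of a Lipschitz function and a bounded Borel function, we use Fefferman's inequality to show that the Picard iteration converges for almost all data. As an application, a path-dependent nonzero-sum stochastic differential game with controlled drift has a subgame perfect Nash equilibrium in mixed strategies for almost every terminal payoff, with no condition of Isaacs type.
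\end{abstract}

\noindent{\bf Mathematics Subject Classification}. Primary 60H10; Secondary 60G44, 60H50, 91A15.

\medskip
\noindent{\bf Key Words}. Backward stochastic differential equations, discontinuous generators, prevalence, BMO martingales, Fefferman's inequality, Nash equilibria.

\section{Preliminaries}

The time interval is $[0,1]$. Let $W$ be a $d$-dimensional Brownian motion on $(\Omega,\cF,P)$, let $\{\cF_t\}$ be its augmented filtration, and let $\cP$ be the predictable $\sigma$-field. We write $E_t$ for conditional expectation at time $t$, $Z\circ W$ for the stochastic integral, and $Y^*:=\sup_t|Y_t|$.

The space $\cR^p$ consists of the adapted c\`adl\`ag processes with $Y^*\in L^p$, and $\cH^p$ of the martingales with $\langle M\rangle_1^{1/2}\in L^p$. The random variables having all exponential moments form a Banach space $L^{\exp}$ under the Orlicz norm of $e^x-1$, and $\cR^{\exp}$ is defined by $Y^*\in L^{\exp}$. The same symbols are used for vector-valued objects.

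Fix $n\ge1$, put $N:=n+nd$, and write $u=(y,z)\in\R^n\times\R^{n\times d}=\R^N$. A \emph{generator} is any $\cP\otimes{\cal B}(\R^N)$-measurable map $g$ into $\R^n$. Following Delbaen and Tang~\cite{DT}, we consider the BSDE with data $(\xi,J)$:
\begin{equation}\label{bsde}
Y_t=\xi+J_1-J_t+\int_t^1g(s,Y_s,Z_s)\,ds-\int_t^1Z_s\,dW_s .
\end{equation}
Solutions are understood in the usual strong sense. The generator is neither convexified nor modified at its discontinuities.

\begin{definition}
For a predictable process $X$, set $\|X\|_{bmo}^2:=\sup_t\|E_t\int_t^1|X_s|^2ds\|_{L^\infty}$. This is the squared BMO norm of $|X|\circ W^1$. We call $X$ {\bf sliceable} if for each $\e>0$ there are stopping times $0=T_0\le\dots\le T_k=1$ with $\|X1_{(T_i,T_{i+1}]}\|_{bmo}\le\e$ for all $i$.
\end{definition}

Bounded processes are sliceable. By Schachermayer~\cite{Sch}, sliceability means that $|X|\circ W^1\in\overline{\cH^\infty}^{BMO}$. The next two consequences of Fefferman's inequality follow from \cite[Lemmas 1.4 and 1.6]{DT}. For discontinuous $Y$, one first dominates $|Y_t|$ by $E_tY^*$.

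\begin{lemma}\label{feff}
Let $p\in(1,\infty)$, let $X$ and $\gamma\ge0$ be predictable, and let $Y\in\cR^p$. Then
\begin{align*}
\Big\|\int_0^1\gamma|X|\,ds\Big\|_{L^p}&\le C_p\|\gamma\|_{bmo}\Big\|\Big(\int_0^1|X|^2ds\Big)^{1/2}\Big\|_{L^p},\\
\Big\|\int_0^1\gamma^2|Y|\,ds\Big\|_{L^p}&\le C_p\|\gamma\|^2_{bmo}\|Y\|_{\cR^p}.
\end{align*}
\end{lemma}

We also need three classical facts; see \cite[Section 1.6]{FS}, \cite[Theorem 6.9]{Kec}, and \cite[Chapter II, \S3.5]{Bou}, respectively. For the general theory of processes we refer to \cite{DM}.

\begin{lemma}\label{classical}
(i) (Measurable subsequences) An almost surely bounded sequence of random vectors converges almost surely along some increasing sequence of measurable indices.

(ii) (Cantor--Baire) A decreasing family of closed subsets of a separable metric space, indexed by the countable ordinals, is eventually constant.

(iii) (Mittag-Leffler) Let $X_0,X_1,\dots$ be nonempty complete metric spaces, and let $\pi_\ell:X_{\ell+1}\to X_\ell$ be continuous with dense range. Then there are $x_\ell\in X_\ell$ with $\pi_\ell x_{\ell+1}=x_\ell$ for all $\ell$.
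\end{lemma}

``Almost every'' is meant in the sense of Christensen~\cite{Chr} and Hunt, Sauer, and Yorke~\cite{HSY}.

\begin{definition}
A subset $S$ of a Banach space is {\bf prevalent} if there is a compactly supported Borel probability measure $\mu$ such that, for every $x$, we have $x+x'\in S$ for $\mu$-almost every $x'$.
\end{definition}

All our measures $\mu$ come from one random function. Let $\cD_j$ be the set of dyadic intervals $[r,t)\subset[0,1)$ of length $2^{-j}$. Fix a smooth probability density $\varphi$ supported in the unit ball of $\R^N$. Let $\zeta=(\zeta_I)$, indexed by all dyadic intervals, be independent vectors with density $\varphi$. We realize them as the coordinates of a compact product of balls $\Theta$, with law $Q$. Set
\begin{equation}\label{theta}
\theta_s=(\kappa_s,\eta_s):=\sum_{I\ni s}|I|^H\zeta_I\in\R^n\times\R^{n\times d},\qquad H:=\frac1{8(N+1)},
\end{equation}
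and $\theta_1:=0$. For each $\zeta$, this is a deterministic c\`adl\`ag function. It is bounded uniformly in $\zeta$, and it depends continuously on $\zeta$ in the supremum norm.

\bigskip
Pardoux and Peng~\cite{PP} solved BSDEs with Lipschitz generators. Delbaen and Tang~\cite[Theorem 2.5]{DT} showed that the Lipschitz coefficients of a system may be unbounded, with no loss of integrability, if they are sliceable. For $n=1$, comparison arguments reduce the required regularity to continuity; see Lepeltier and San Mart\'\i n~\cite{LSM}, Kobylanski~\cite{Kob}, and Briand and Hu~\cite{BH}. Bahlali, Eddahbi, and Ouknine~\cite{BEO} treat scalar generators $f(y)|z|^2$ with measurable $f$.

The systems that arise from games and from market equilibria are seldom Lipschitz. They often grow quadratically, a case raised by Peng~\cite{Peng}, in which existence can fail (Frei and dos Reis~\cite{FdR}). They are also often discontinuous in $z$, because an equilibrium of a static game cannot in general be selected continuously.

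In the Markovian case, Hamad\`ene, Lepeltier, and Peng~\cite{HLP} solved systems with continuous generators of linear growth, and Xing and \v Zitkovi\'c~\cite{XZ} solved a class of quadratic systems. Particular Markovian systems with discontinuous generators were solved by Hamad\`ene and Mu~\cite{HM} and by Escauriaza, Schwarz, and Xing~\cite{ESX}. For non-Markovian quadratic systems with large data, Hu and Tang~\cite{HT}, Jackson and \v Zitkovi\'c~\cite{JZ}, and Fan, Hu, and Tang~\cite{FHT} assume a continuous generator and impose structure on its increments. Wang~\cite{Wang} proves existence, and uniqueness for Baire-generic terminal values, for an explicit family of quadratic two-player systems. Bahlali, Mezerdi, and Ouknine~\cite{BMO} prove well-posedness for Baire-generic continuous generators.

In this paper the generator is fixed and is subject to growth conditions only. In exchange, a negligible set of data is discarded, and this cannot be avoided. The model for such a statement is regularization by noise for forward equations (Zvonkin~\cite{Zvo}, Veretennikov~\cite{Ver}, Catellier and Gubinelli~\cite{CG}), especially its formulation through prevalence by Galeati and Gubinelli~\cite{GG}. The mechanism here is as follows. Adding $(\eta\circ W)_1$ to the terminal value adds $\eta$ to $Z$, whereas a bounded generator acting during a time $h$ moves $Z$ by only about $h^{1/2}$. A rough $\eta$ therefore keeps $Z$ out of small sets.

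To quantify this we freeze the solution on short intervals, as Fournier and Printems~\cite{FP} do for forward equations. We then carry the estimate through a selection argument based on Lemma~\ref{classical}. A related iteration of attainable sets, with convex hulls, appears in \cite{Wang}. The multiscale decomposition in Section 3 follows the idea of L\^e's stochastic sewing lemma~\cite{Le}.

Section 2 states and proves the existence theorem, and ends with two counterexamples. Section 3 concerns the Picard iteration, uniqueness, and stability. Section 4 gives the application to games.

\section{The multi-dimensional case with a Borel generator}

\subsection{The existence theorem}

\begin{theorem}\label{main}
Assume one of the following two conditions.

{\rm(L)} We have $p\in(1,\infty)$, $(\xi,J)\in L^p\times\cR^p$, and
$$|g(s,y,z)|\le\alpha_s+\beta_s|y|+\gamma_s|z|,$$
where $\alpha,\beta,\gamma$ are predictable with values in $[0,\infty)$, $\int_0^1\alpha\,ds\in L^p$, and $\sqrt\beta$ and $\gamma$ are sliceable.

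{\rm(Q)} We have $(\xi,J)\in L^{\exp}\times\cR^{\exp}$. There are a constant $\rho$ and finitely many vectors $a_k$, whose nonnegative combinations fill $\R^n$, such that
$$|g(s,y,z)|\le\rho(1+|z|^2),\qquad a_k\cdot g(s,y,z)\le\rho(1+|a_k^\top z|^2)\quad\hbox{for all }k.$$

Then, for $Q$-almost every $\zeta$, BSDE~\eqref{bsde} with the data $(\xi,\,J+\eta\circ W-\kappa)$ has a solution. The pair $(Y,Z\circ W)$ lies in $\cR^p\times\cH^p$ under {\rm(L)}, and in $\cR^{\exp}\times\bigcap_{q<\infty}\cH^q$ under {\rm(Q)}. If $g$ does not depend on $y$, the same is true for the data $(\xi+(\eta\circ W)_1,\,J)$.

In particular, for every $\xi$ the equation is solvable for a prevalent set of $J$. If $g$ does not depend on $y$, then for every $J$ it is solvable for a prevalent set of $\xi$.
\end{theorem}

\begin{remark}\rm
Condition (L) retains only the growth bound implied by the hypotheses of \cite[Theorem 2.5]{DT}, in the Brownian setting. The second inequality in (Q) is a form of the a priori boundedness condition of \cite{XZ}. For $n=1$ it follows from the first. No triangular structure and no smallness are assumed.
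\end{remark}

We begin with a reduction. Replace $\xi$ by $\xi+J_1$ and $g$ by $g(s,y-J_{s-},z)$. This preserves (Q), and it preserves (L) by Lemma~\ref{feff}. It then suffices to solve, for almost every $\zeta$,
\begin{equation}\label{shift}
Y_t=\xi+\int_t^1g(s,U_s+\theta_s)\,ds-\int_t^1Z_s\,dW_s,\qquad U=(Y,Z).
\end{equation}
Indeed, $(Y-J+\kappa,Z+\eta)$ then solves the first problem of the theorem. When $g$ does not depend on $y$, $(Y-J+\eta\circ W,Z+\eta)$ solves the second. The prevalence statements follow because the perturbations are continuous functions of $\zeta\in\Theta$.

We solve \eqref{shift} on $\Theta\times\Omega$, with the measure $Q\otimes P$ and the augmented filtration $\sigma(\zeta)\otimes\cF_t$. This filtration is right-continuous, and its martingales are stochastic integrals with respect to $W$. The symbols $E$ and $E_t$ now refer to it, and $\nu:=ds\otimes Q\otimes P$. For dyadic $t$, put
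$$\cG_t:=\sigma\big(\zeta_I:\ I\cap[t,1)\ne\emptyset\big).$$
These $\sigma$-fields decrease in $t$. A variable or a process on $\Theta\times\Omega$ is called \emph{$\cG_t$-measurable} if it depends on $\zeta$ only through these coordinates. The restriction of $\theta$ to $[t,1]$ is $\cG_t$-measurable, while $\zeta_{[r,t)}$ is not one of the coordinates generating $\cG_t$.

Given an interval $[r,t)$, an integrable terminal value $y$ at time $t$, and an integrable predictable process $f$, let $U[y,f]=(Y,Z)$ be the solution of
$$Y_s=E_s\Big[y+\int_s^tf\,dv\Big]=y+\int_s^tf\,dv-\int_s^tZ\,dW,\qquad s\in[r,t].$$
It is linear in $(y,f)$, and it is $\cG_v$-measurable whenever $y$ and $f$ are.

\subsection{An estimate of Krylov type}

\begin{definition}
A {\bf gauge} is a $\cP\otimes{\cal B}(\R^N)$-measurable function $\Psi$ with values in $[0,\infty]$, lower semicontinuous in $u$, such that $\int\Psi(s,\omega,u)\,du\le1$ for all $(s,\omega)$.
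\end{definition}

\begin{lemma}\label{gauge}
(i) Let $\Psi_0\ge0$ be $\cP\otimes{\cal B}(\R^N)$-measurable and integrable for $ds\otimes P\otimes du$. Then there is a gauge $\Psi$ such that, for almost every $(s,\omega)$, we have $\Psi_0(s,\omega,\cdot)\le C(s,\omega)\Psi(s,\omega,\cdot)$ with $C(s,\omega)<\infty$.

(ii) Let $g_m$ be generators that are continuous in $u$ and converge to $g$ for $ds\otimes P\otimes du$-almost every $(s,\omega,u)$. After passing to a subsequence, there is a gauge $\Psi$ with the following property for almost every $(s,\omega)$. If $u_i\to u$, $m_i\to\infty$, and $\sup_i\Psi(s,u_i)<\infty$, then both $g_{m_i}(s,u_i)$ and $g(s,u_i)$ converge to $g(s,u)$.
\end{lemma}

\noindent{\bf Proof.} (i) Write $\Psi_0=\sum_ic_i1_{B_i}$ with $c_i>0$. By the construction of product measure and the outer regularity of Lebesgue measure, $B_i$ is contained in a set $O_i$ which is a countable union of products of a predictable set and an open set, and whose measure exceeds that of $B_i$ by at most $2^{-i}/c_i$. The function $\Psi_1:=\sum_ic_i1_{O_i}\ge\Psi_0$ is integrable and lower semicontinuous in $u$. Take $\Psi:=\Psi_1/(1+\int\Psi_1du)$ where the integral is finite, and $\Psi:=0$ elsewhere.

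(ii) Along a subsequence, $\Psi_0:=e^{-|u|}\sum_m2^m(|g_m-g|\wedge1)$ is integrable. Apply (i). Then $g_m(s,\cdot)\to g(s,\cdot)$ uniformly on every bounded set on which $\Psi(s,\cdot)$ is bounded. By lower semicontinuity, $\{u,u_1,u_2,\dots\}$ is such a set. \qed

\medskip
Fix a gauge $\Psi$. For a dyadic interval $I=[r,t)$ and an integrable $\cG_t$-measurable terminal value $y$ at time $t$, set
$$\Phi_I(y):=E\int_I\Psi\big(s,U[y,0]_s+\theta_s\big)\,ds .$$

\begin{lemma}\label{freeze}
For all integrable $y,f$ and all $\e\in(0,1]$,
\begin{equation}\label{weak}
E\int_I\big(|U[y,f]|\wedge1\big)ds\le\e|I|+\frac{C|I|^{1/2}}\e\Big(E|y|+E\int_I|f|\,ds\Big).
\end{equation}
The functional $\Phi_I$ is bounded and $L^1$-continuous, and there is $C_0=C_0(n,d,\varphi)$ such that
\begin{equation}\label{phi}
|\Phi_I(y)-\Phi_I(y')|\le C_0|I|^{1/8}\big(|I|+E|y-y'|\big).
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Let $\delta:=E|y|+E\int_I|f|ds$. Clearly $E\int_I|Y|ds\le|I|\delta$. By the weak type $(1,1)$ inequality for the square function, the event $\{\int_I|Z|^2ds>\e^2|I|\}$ has probability at most $C\delta/(\e|I|^{1/2})$. Outside this event, $\int_I|Z|ds\le\e|I|$. This proves \eqref{weak}.

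The process $U[y,0]$ does not depend on $\zeta_I$. Integrating first in $\zeta_I$, we obtain
$$\Phi_I(y)=E\int_IV\big(s,U[y,0]_s+\theta_s-|I|^H\zeta_I\big)ds,$$
where $V(s,u):=\int\Psi(s,u+|I|^Hw)\varphi(w)\,dw$. Since $\int\Psi\,du\le1$, both $V$ and $\nabla_uV$ are bounded by $C|I|^{-H(N+1)}=C|I|^{-1/8}$. Hence $\Phi_I$ is bounded, and
$$|\Phi_I(y)-\Phi_I(y')|\le C|I|^{-1/8}E\int_I\big(|U[y-y',0]|\wedge1\big)ds.$$
Now \eqref{weak} with arbitrary $\e$ gives continuity, and with $\e=|I|^{1/4}$ it gives \eqref{phi}. \qed

\medskip
Set $\e_j:=C_0\sum_{i>j}2^{-i/8}$. Let $I=[r,t)\in\cD_j$ have the halves $I^-=[r,v)$ and $I^+=[v,t)$. Let $y_v$ and $y_t$ be integrable terminal values at $v$ and $t$, measurable for $\cG_v$ and $\cG_t$ respectively. Since $\Phi_I(y_t)=\Phi_{I^-}(E_vy_t)+\Phi_{I^+}(y_t)$, inequality \eqref{phi} on $I^-$ yields
\begin{equation}\label{step}
\Phi_{I^-}(y_v)+\Phi_{I^+}(y_t)\le\Phi_I(y_t)+(\e_j-\e_{j+1})\big(|I|+E|y_v-E_vy_t|\big).
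\end{equation}

\begin{lemma}\label{krylov}
Let $I=[r,t)\in\cD_j$ and $U=(Y,Z)=U[y,f]$. Assume that $Y_s$ is $\cG_s$-measurable for every dyadic $s\in[r,t]$. Then
$$E\int_I\Psi(s,U_s+\theta_s)\,ds\le\Phi_I(y)+\e_j\Big(|I|+E\int_I|f|\,ds\Big).$$
In particular, $(s,\omega,U_s+\theta_s)$ lies $\nu$-almost everywhere outside any given $ds\otimes P\otimes du$-null set of $\cP\otimes{\cal B}(\R^N)$.
\end{lemma}

\noindent{\bf Proof.} For $i\ge j$, let $U^i:=U[Y_{t'},0]$ on each $[r',t')\in\cD_i$ contained in $I$. We have $E|Y_v-E_vY_{t'}|\le E\int_v^{t'}|f|ds$. Summing \eqref{step} over the subintervals of generations $j,\dots,i-1$ therefore proves the inequality with $U^i$ in place of $U$ on the left.

On each interval of $\cD_i$ we have $U-U^i=U[0,f]$. So \eqref{weak} with $\e=2^{-i/4}$ shows that $U^i\to U$ in measure. Lower semicontinuity and Fatou's lemma give the inequality for $U$. For the last assertion, apply Lemma~\ref{gauge}(i) to the function equal to $+\infty$ on the null set and to $0$ elsewhere. \qed

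\subsection{A convergent sequence of approximate solutions}

Let $\chi:\R^N\to[0,1]$ be smooth, compactly supported, and equal to $1$ near $0$. Define
$$g_m(s,u):=1_{\{\alpha_s+\beta_s+\gamma_s\le m\}}\,\chi(u/m)\int g(s,u+w/m)\varphi(w)\,dw,$$
omitting the indicator under (Q). Each $g_m$ is bounded and uniformly Lipschitz in $u$, and $g_m\to g$ almost everywhere. We pass to the subsequence of Lemma~\ref{gauge}(ii) and fix the corresponding gauge $\Psi$.

For dyadic $r$, let $\cS^m_r$ be the set of all $U=(Y,Z)=U[\xi,f]$ on $[r,1]$ such that:
\begin{itemize}
\item $f$ is $\cG_r$-measurable, and $f_s\in\{g_k(s,U_s+\theta_s):k\ge m\}$ almost everywhere;
\item $(Y,Z\circ W)$ has, on $\Theta\times\Omega$, the integrability stated in Theorem~\ref{main};
\item $E\int_r^1\Psi(s,U_s+\theta_s)\,ds<\infty$.
\end{itemize}
Since $\theta$ is bounded, every such $f$ satisfies
\begin{align}
&|f|\le\alpha'+\beta|Y|+\gamma|Z|&&\hbox{under (L)},\label{L}\\
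&|f|\le\lambda(1+|Z|^2),\quad a_k\cdot f\le\lambda+\tfrac\lambda2|a_k^\top Z|^2&&\hbox{under (Q)}.\label{Q}
\end{align}
Here $\lambda>0$ is a constant and $\alpha':=\alpha+C(\beta+\gamma)$. By Lemma~\ref{feff}, $\int_0^1(\beta+\gamma^2)ds$ has all moments, so $\int_0^1\alpha'ds\in L^p$. Write $\Lambda_s(x):=\lambda^{-1}\log E_se^{\lambda x}$.

\begin{lemma}\label{apriori}
The following bounds are uniform in $r$ and in $U\in\cS^1_r$. Under {\rm(L)}, the variables $Y^*$, $(\int|Z|^2ds)^{1/2}$, and $\int|f|ds$ are bounded in $L^p$. Under {\rm(Q)}, they are bounded in every $L^q$, we have $Y^*\le R$ for one fixed $R\in L^{\exp}$, and
\begin{equation}\label{sub}
a_k\cdot Y_s\le\Lambda_s(a_k\cdot Y_t)+\lambda(t-s),\qquad r\le s\le t\le1.
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Under (L) we argue as in \cite{DT}. Choose stopping times $T_i$ which $\e$-slice both $\sqrt\beta$ and $\gamma$, and replace them by $T_i\vee r$. Let $B_i$ be the sum of the $\cR^p$ norm of $Y$ and the $\cH^p$ norm of $Z\circ W$ on $[T_i,T_{i+1}]$. By the inequalities of Doob and Burkholder--Davis--Gundy, \eqref{L}, and Lemma~\ref{feff},
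$$B_i\le C\Big(\|Y_{T_{i+1}}\|_{L^p}+\Big\|\int_0^1\alpha'ds\Big\|_{L^p}+(\e^2+\e)B_i\Big).$$
Take $\e$ small and use backward induction on $i$. Lemma~\ref{feff} then bounds $\int|f|ds$.

Under (Q), It\^o's formula and \eqref{Q} show that $X^k_s:=\exp(\lambda a_k\cdot Y_s+\lambda^2s)$ is a submartingale. This is \eqref{sub}. The spanning assumption gives $|y|\le C\max_ka_k\cdot y$. Hence
$$Y^*\le R:=C\big(1+\max_k\sup_s\Lambda_s(|a_k\cdot\xi|)\big),$$
and $R\in L^{\exp}$ by Doob's inequality. The drift of $(X^k)^2$ is at least $\lambda^2(X^k)^2|a_k^\top Z|^2$. By the Garsia--Neveu inequality, the increasing part of this nonnegative submartingale has $L^q$ norm at most $q\|(X^k_1)^2\|_{L^q}$. Since $X^k\ge e^{-CR}$ and the $a_k$ span $\R^n$, the bounds on $Z$ and $f$ follow from H\"older's inequality. \qed

\medskip
These bounds give no strong compactness on Wiener space. The next proposition is the substitute.

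\begin{proposition}\label{select}
There are $U^\ell=(Y^\ell,Z^\ell)\in\cS_0^\ell$, $\ell\ge1$, such that $Y^\ell_s$ converges in $L^1$ for every dyadic $s$, and
\begin{equation}\label{cost}
\sup_\ell E\int_0^1\Psi(s,U^\ell_s+\theta_s)\,ds<\infty .
\end{equation}
\end{proposition}

We need some notation. The \emph{state} of $U\in\cS^m_r$ at time $s$ is
$$x_s=(y_s,A_s,c_s):=\Big(Y_s,\ E_s\int_s^1|f|\,dv,\ E_s\int_s^1\Psi(v,U_v+\theta_v)\,dv\Big).$$
For $r\in2^{-\ell}\mathbb Z\cap[0,1]$, consider the separable Banach space
$$\cE_{r,\ell}:=\prod_{s\in2^{-\ell}\mathbb Z\cap[r,1]}L^1(\cG_r\otimes\cF_s;\R^{n+2}),$$
with the sum norm. Let $\pi:\cE_{r,\ell+1}\to\cE_{r,\ell}$ delete the additional times. Call $B\subset\cE_{r,\ell}$ \emph{stable} if $1_Dx+1_{D^c}x'\in B$ for all $x,x'\in B$ and $D\in\cG_r\otimes\cF_r$.

Let $\cK^m_{r,\ell}\subset\cE_{r,\ell}$ be the closure of the set of tuples of states of elements of $\cS^m_r$. It is stable, because two elements of $\cS^m_r$ can be pasted along such an event $D$. Every $x\in\cK^1_{r,\ell}$ satisfies, for $s\le t$ in the grid,
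\begin{equation}\label{tuple}
A_s,c_s\ge0,\qquad E(|y_r|+A_r)\le C,\qquad E|y_s-E_sy_t|\le E(A_s-A_t).
\end{equation}
For $I=[r,t)\in\cD_\ell$ and $x\in\cE_{t,\ell}$, we call $(x_r,x)\in\cE_{r,\ell}$ a \emph{good extension} of $x$ if
\begin{equation}\label{good}
E(c_r-c_t)\le\Phi_I(y_t)+\e_\ell\big(|I|+E(A_r-A_t)\big).
\end{equation}

\begin{lemma}\label{extract}
Let $I=[r,t)\in\cD_\ell$, and let $B_1\supset B_2\supset\cdots$ be closed stable subsets of $\cK^1_{r,\ell}$. Assume that $x^i\to x$ in $\cE_{t,\ell}$ and that each $x^i$ has a good extension $(x^i_r,x^i)\in B_i$. Then $x$ has a good extension in $\bigcap_iB_i$.
\end{lemma}

\noindent{\bf Proof.} We may assume that $\sum_i\|x^i-x\|<\infty$. By stability, $\max_{i\le k}(|y^i_r|+A^i_r)$ is the value of $|y_r|+A_r$ for a single element of $\cK^1_{r,\ell}$. So \eqref{tuple} and monotone convergence show that $\sup_i(|y^i_r|+A^i_r)$ is integrable.

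The variables $w^i:=c^i_r-\e_\ell A^i_r$ thus have a common integrable lower bound. Put $w:=\liminf_iw^i$. Fatou's lemma, \eqref{good}, and the continuity of $\Phi_I$ give
\begin{equation}\label{fatou}
Ew\le E(c_t-\e_\ell A_t)+\Phi_I(y_t)+\e_\ell|I| .
\end{equation}
Choose $\cG_r\otimes\cF_r$-measurable indices along which $w^i\to w$. By Lemma~\ref{classical}(i), we may also arrange that $(y^i_r,A^i_r)$ converges along them. Then $x^i_r$ converges along these indices to an integrable $x_r$ with $c_r-\e_\ell A_r=w$. By \eqref{fatou}, $(x_r,x)$ is a good extension.

Let $\tau_k$ be the first $i\ge k$ with $|x_r^i-x_r|\le1/k$. It is finite and $\cG_r\otimes\cF_r$-measurable. The tuple $\sum_i1_{\{\tau_k=i\}}(x^i_r,x^i)$ lies within distance $1/k+\sum_{i\ge k}\|x^i-x\|$ of $(x_r,x)$. It is an $L^1$ limit of finite pastings of elements of $B_k$, so it belongs to $B_k$. Since the $B_k$ are closed and decreasing, $(x_r,x)$ belongs to all of them. \qed

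\medskip
\noindent{\bf Proof of Proposition~\ref{select}.} Call a family $\cK=(\cK_{r,\ell})$ of closed stable sets $\cK_{r,\ell}\subset\cK^1_{r,\ell}$ \emph{admissible} if:

(a) $\cK_{1,\ell}=\{(\xi,0,0)\}$;

(b) $\pi\cK_{r,\ell+1}\subset\cK_{r,\ell}$;

(c) for $[r,t)\in\cD_\ell$, every element of $\cK_{t,\ell}$ has a good extension in $\cK_{r,\ell}$.

\noindent By (a) and (c), all sets of an admissible family are nonempty.

\smallskip
Step 1. \emph{Each $\cK^m$ is admissible.} Only (c) needs proof. Let $x\in\cK^m_{t,\ell}$ be the limit of the tuples $x^i$ of elements $U^i\in\cS^m_t$. Extend $U^i$ to $[r,t)$ by solving the BSDE with terminal value $Y^i_t$ and the bounded Lipschitz generator $g_m(s,\cdot+\theta_s)$. This solution exists and is unique in $\cR^q\times\cH^q$ whenever $Y^i_t\in L^q$ with $q>1$; see \cite[Theorem 5.1]{EPQ}. Since the generator is bounded, it has the required integrability.

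For dyadic $s\in[r,t]$, the data of this BSDE on $[s,t]$ are $\cG_s$-measurable, and hence so is its solution on $[s,t]$. By Lemma~\ref{krylov}, the extended process belongs to $\cS^m_r$ and provides a good extension of $x^i$. Apply Lemma~\ref{extract} with $B_i=\cK^m_{r,\ell}$.

\smallskip
Step 2. \emph{The intersection of a decreasing sequence of admissible families is admissible.} Property (c) is Lemma~\ref{extract} with $x^i=x$. The other properties are clear.

\smallskip
Step 3. \emph{If $\cK$ is admissible, then so is the family $\cK'_{r,\ell}:=\overline{\pi\cK_{r,\ell+1}}$.} These sets are closed and stable, they are contained in $\cK_{r,\ell}$, and they satisfy (a) and (b).

Let $[r,t)\in\cD_\ell$ have midpoint $v$, and let $x=\lim\pi x^i$ with $x^i\in\cK_{t,\ell+1}$. Two successive good extensions give $(x^i_r,x^i_v,x^i)\in\cK_{r,\ell+1}$, in which $x^i_v$ is $\cG_v$-measurable. Add the two inequalities \eqref{good} of level $\ell+1$. Then use \eqref{step}, together with the bound $E|y^i_v-E_vy^i_t|\le E(A^i_r-A^i_t)$ from \eqref{tuple}. The result is \eqref{good} at level $\ell$ for $(x^i_r,\pi x^i)\in\cK'_{r,\ell}$. Lemma~\ref{extract} with $B_i=\cK'_{r,\ell}$ now gives (c).

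\smallskip
Step 4. Start from $\bigcap_m\cK^m$ and iterate $\cK\mapsto\cK'$ along the countable ordinals, taking intersections at limit ordinals. All the resulting families are admissible, by Steps 1--3. There are only countably many pairs $(r,\ell)$, so Lemma~\ref{classical}(ii) yields an admissible family $\cK\subset\bigcap_m\cK^m$ with $\cK'=\cK$.

The maps $\pi:\cK_{0,\ell+1}\to\cK_{0,\ell}$ then have dense range. By Lemma~\ref{classical}(iii), there is a family $(x_s)$, indexed by all dyadic times, whose restriction to each grid $2^{-\ell}\mathbb Z$ lies in $\cK_{0,\ell}\subset\cK^\ell_{0,\ell}$. Choose $U^\ell\in\cS^\ell_0$ whose tuple of states is within $1/\ell$ of this restriction. Then $Y^\ell_s\to y_s$ in $L^1$, and the expectation in \eqref{cost} is at most $Ec_0+1$. \qed

\subsection{Passage to the limit}

\noindent{\bf Proof of Theorem~\ref{main}.} Let $U^\ell=U[\xi,f^\ell]$ be given by Proposition~\ref{select}, and let $y_s:=\lim Y^\ell_s$ for dyadic $s$.

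\smallskip
Step 1. \emph{Convergence in measure.} Apply \eqref{weak} to $U^\ell-U^m$ on every interval of $\cD_j$, with $\e=2^{-j/4}$. By Lemma~\ref{apriori},
$$\limsup_{\ell,m\to\infty}E\int_0^1\big(|U^\ell-U^m|\wedge1\big)ds\le C2^{-j/4}.$$
Since $j$ is arbitrary, a subsequence of $U^\ell$ converges $\nu$-almost everywhere to some $U$. Put $f_s:=g(s,U_s+\theta_s)$. For $L,\e>0$, Lemma~\ref{gauge}(ii) shows that the indicator of
$$\{\Psi(\cdot,U^\ell+\theta)\le L,\ |f^\ell-f|>\e\}$$
tends to zero almost everywhere. By \eqref{cost}, $\nu\{\Psi(\cdot,U^\ell+\theta)>L\}\le C/L$. Hence $f^\ell\to f$ in measure.

\smallskip
Step 2. \emph{Under {\rm(L)}, the $f^\ell$ are uniformly integrable.} Let $q$ be conjugate to $p$. For a measurable set $B$, inequality \eqref{L} and Lemma~\ref{apriori} give
$$\int_B|f^\ell|\,d\nu\le\int_B\alpha'd\nu+C\Big\|\int_0^11_B\beta\,ds\Big\|_{L^q}+C\Big\|\Big(\int_0^11_B\gamma^2ds\Big)^{1/2}\Big\|_{L^q}.$$
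The right side tends to zero with $\nu(B)$, by dominated convergence.

\smallskip
Step 3. \emph{Under {\rm(Q)}, the $f^\ell$ are uniformly integrable.} We first show that $Y^\ell$ converges uniformly in time. Writing $-\sum_ka_k$ as a nonnegative combination of the $a_k$, we find $\mu_k>0$ with $\sum_k\mu_ka_k=0$. For $s\in[r,t)\in\cD_j$, put
$$\Delta^j_s:=\sum_k\mu_k\big(\Lambda_s(a_k\cdot y_t)+\lambda(t-s)\big),\qquad\Delta^j_1:=0.$$
Jensen's inequality gives $\Delta^j\ge0$. The family $(y_s)$ is dominated by $R$ and inherits \eqref{sub}, so $\Delta^j$ decreases in $j$. On each $[r,t)\in\cD_j$, the path of $\Delta^j$ is continuous and tends to $0$ at $t$. It is therefore upper semicontinuous on $[0,1]$.

The processes $\exp(\lambda a_k\cdot y_s+\lambda^2s)$, with $s$ dyadic, are submartingales. Hence $y$ has right limits $y_{s+}$ along the dyadic times. Let $\tau$ be a stopping time. On $\{\tau<1\}$, let $t_j>\tau$ be the right endpoint of the interval of $\cD_j$ containing $\tau$. Then $y_{t_j}\to y_{\tau+}$, which is measurable at time $\tau$ because the filtration is right-continuous. Conditional dominated convergence gives
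$$\Delta^j_\tau\to\sum_k\mu_ka_k\cdot y_{\tau+}=0 .$$
By the optional section theorem, $\inf_j\Delta^j$ is evanescent. Dini's theorem for upper semicontinuous functions now gives $(\Delta^j)^*\to0$ almost surely.

Define $\Delta^{j,\ell}$ in the same way, with $Y^\ell_t$ in place of $y_t$. By \eqref{sub}, the quantities
$$\Lambda_s(a_k\cdot Y^\ell_t)+\lambda(t-s)-a_k\cdot Y^\ell_s$$
are nonnegative, and their sum with weights $\mu_k$ is $\Delta^{j,\ell}_s$. By Doob's inequality, $\Lambda_s(a_k\cdot Y^\ell_t)\to\Lambda_s(a_k\cdot y_t)$ uniformly in $s$, in probability. Thus, for each fixed $j$,
$$\big(a_k\cdot(Y^\ell-Y^m)\big)^*\le2\mu_k^{-1}(\Delta^j)^*+o(1),$$
where $o(1)\to0$ in probability as $\ell,m\to\infty$. It follows that $(Y^\ell-Y^m)^*\to0$ in probability, and by domination in $L^2$. It\^o's formula and Lemma~\ref{apriori} then give
$$E\int_0^1|Z^\ell-Z^m|^2ds\le2\|Y^\ell-Y^m\|_{\cR^2}\Big\|\int_0^1|f^\ell-f^m|\,ds\Big\|_{L^2}\to0 .$$
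So the $|Z^\ell|^2$ are uniformly integrable, and by \eqref{Q} so are the $f^\ell$.

\smallskip
Step 4. In both cases $f^\ell\to f$ in $L^1(\nu)$. By \eqref{weak}, $U=U[\xi,f]$. Thus $U$ solves \eqref{shift} on $\Theta\times\Omega$, and it inherits the bounds of Lemma~\ref{apriori} by Fatou's lemma. By Fubini's theorem, its section at $Q$-almost every $\zeta$ is an $\{\cF_t\}$-adapted solution with the stated integrability. \qed

\subsection{Comments on the exceptional set}

The first example below shows that ``almost every'' cannot be replaced by ``every''. The second shows that, for generators depending on $y$, it is not enough to perturb $\xi$.

\begin{theorem}\label{negative}
Let $n=d=1$, $J=0$, and $p>1$. Put $\sigma:=1_{[0,\infty)}-1_{(-\infty,0)}$. In each of the following cases, BSDE~\eqref{bsde} has no solution with $Y\in\cR^p$.

(i) $\xi=0$ and $g(s,z)=1_{\{s\le\tau\}}\sigma(z)$, where $\tau:=\inf\{t:W_t=1\}\wedge1$.

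(ii) $\xi\in L^p$, $E|\xi|<1$, and $g(y)=-\sigma(y)$.
\end{theorem}

\noindent{\bf Proof.} Suppose that there is a solution. Since $g$ is bounded, $Z\circ W$ is a martingale.

(i) Here $Y$ is bounded and $Y_\tau=0$. Fix $\e>0$ and a sign, and put $D:=\pm Y-\e(1-W)$ on $[0,\tau]$. Then
$$dD=\mp\sigma(Z)\,ds+(\pm Z+\e)\,dW,\qquad\pm\sigma(Z)\le\e^{-1}|\pm Z+\e| .$$
Under the equivalent measure which gives $W$ the bounded drift $\e^{-1}\sigma(\pm Z+\e)$, the process $D$ is a submartingale. Since $D_\tau\le0$, we get $|Y|\le\e(1-W)$ on $[0,\tau]$. Hence $Y=0$ and $Z=0$ there. The equation then gives $Y_0=\tau>0$, a contradiction.

(ii) Tanaka's formula gives $|\xi|\ge\int_0^1\sigma(Y)\,dY=1+\int_0^1\sigma(Y)Z\,dW$. Hence $E|\xi|\ge1$. \qed

\section{The case of a bounded Borel perturbation: the Picard iteration}

The solution in Theorem~\ref{main} is obtained by selection. For generators that are Lipschitz at large scales, there is a canonical and constructive choice. This class contains all bounded Borel generators and all generators that are uniformly continuous in $u$, uniformly in $(s,\omega)$.

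We work on $\Theta\times\Omega$. A process is called \emph{backward adapted} if its restriction to $[t,1]$ is $\cG_t$-measurable for every dyadic $t$.

\begin{theorem}\label{picard}
Assume that $\xi\in L^2$, $g(\cdot,0)\in L^2(ds\otimes P)$, and
\begin{equation}\label{coarse}
|g(s,u)-g(s,u')|\le K(1+|u-u'|).
\end{equation}
Then the following assertions hold.

(i) BSDE~\eqref{shift} has exactly one backward adapted solution $U=(Y,Z)\in L^2(\nu)$.

(ii) The iterates $U^0:=U[\xi,0]$, $U^{m+1}:=U[\xi,g(\cdot,U^m+\theta)]$ satisfy
$$\|Y^m-Y\|_{\cR^2}+\|(Z^m-Z)\circ W\|_{\cH^2}\le C2^{-m}.$$

(iii) Let generators $g_m$ satisfy \eqref{coarse} with the same $K$, let $\sup_m|g_m(\cdot,0)|\in L^2$, and let $g_m\to g$ almost everywhere for $ds\otimes P\otimes du$. Then the corresponding solutions converge to $U$ in the norm of (ii).

In particular, if $g$ does not depend on $y$ and $J=0$, the Picard iteration for \eqref{bsde}, started from the martingale $E_t\xi$, converges to a solution for a prevalent set of $\xi\in L^2$.
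\end{theorem}

\noindent{\bf Proof.} For backward adapted $f\in L^2(\nu)$, write $U^f:=U[\xi,f]$ and $\Gamma f:=g(\cdot,U^f+\theta)$. Both are backward adapted and square integrable. We seek a fixed point of $\Gamma$.

Put $\|X\|_I^2:=E\int_I|X|^2ds$. For $s\in[r,t)\in\cD_j$, let $(Q_jX)_s$ be the average of $X_s$ over the coordinates of $\zeta$ that do not generate $\cG_t$. On each interval of $\cD_j$, the operator $Q_j$ is an orthogonal projection which commutes with the $E_s$. Moreover, $Q_jQ_{j+1}=Q_{j+1}Q_j=Q_j$.

Fix $j_0$ with $K2^{(1-j_0)/2}\le\frac12$; it will be enlarged in Step 4. In Steps 1--3, the constants depend only on $K,n,d$, and $\varphi$.

\smallskip
Step 1. \emph{An invariant BMO bound.} Let $I=[r,t)\in\cD_j$ with $j\ge j_0$. For $s\in I$, the It\^o isometry and the Cauchy--Schwarz inequality give
\begin{equation}\label{cond}
E_s\int_s^t|U[0,X]|^2dv\le2|I|\,E_s\int_s^t|X|^2dv .
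\end{equation}
Let $f'$ be obtained from $f$ by resampling independently the coordinates that do not generate $\cG_t$. Put $M_s(f):=(E_s\int_s^t|f-f'|^2dv)^{1/2}$, where $E_s$ holds both samples fixed. Since $Y^f_t$ is $\cG_t$-measurable, resampling changes $U^f$ on $I$ by $U[0,f-f']$. With $K':=2K(1+2\sup|\theta|)$, inequalities \eqref{coarse} and \eqref{cond} give
$$M_s(\Gamma f)\le\tfrac12K'|I|^{1/2}+\tfrac12M_s(f).$$
Let $\cC$ be the set of backward adapted $f\in L^2(\nu)$ such that $M_s(f)\le K'|I|^{1/2}$ for all such $I$ and $s$. Then $\cC$ contains $0$, is invariant under $\Gamma$, and contains every fixed point. For $f\in\cC$, apply \eqref{cond} and average over the second sample. This gives
\begin{equation}\label{bmo}
\|(U^f-Q_jU^f)1_I\|_{bmo}+\|(Q_{j+1}U^f-Q_jU^f)1_I\|_{bmo}\le C2^{-j},
\end{equation}
where the second process is obtained by applying $Q_{j+1}$ to the first.

\smallskip
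Step 2. \emph{A weak norm.} For $I\in\cD_j$ and $i\ge j$, put
$$S_i(X,I)^2:=\sum_{I'\in\cD_i,\,I'\subset I}E\Big|\int_{I'}X\,ds\Big|^2,\qquad[X]_I:=\sup_{i\ge j}2^{i/4}S_i(X,I).$$
Then $[X]_I\le|I|^{1/4}\|X\|_I$. Up to a point, a final segment of $I$ is a disjoint union of dyadic intervals, at most one from each generation. Hence Doob's inequality and the It\^o isometry show that $(Y,Z)=U[0,X]$ satisfies
\begin{equation}\label{chain}
\big\|\sup_I|Y|\big\|_{L^2}+\|Z\|_I\le C\sum_{i\ge j}S_i(X,I).
\end{equation}
List $\cD_{j_0}$ from left to right as $I_1,I_2,\dots$. Take $f,\hat f\in\cC$ and set
$$U:=U^f,\qquad\hat U:=U^{\hat f},\qquad D:=U-\hat U,\qquad\delta_k:=\sum_{l\ge k}[f-\hat f]_{I_l}.$$
On any dyadic interval $[r,t)$ we have $D=U[Y_t-\hat Y_t,0]+U[0,f-\hat f]$, and the first term is $\cG_t$-measurable. At the right endpoint $t$ of $I_k$, we have $\|Y_t-\hat Y_t\|_{L^2}\le\delta_k$. Therefore \eqref{chain} and Minkowski's inequality yield
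\begin{equation}\label{D}
\|D\|_{I_k}\le C\delta_k,\qquad\|D-Q_jD\|_{I_k}\le C2^{-j/4}\delta_k\quad(j\ge j_0).
\end{equation}

Step 3. \emph{We claim that}
\begin{equation}\label{claim}
[\Gamma f-\Gamma\hat f]_{I_k}\le C2^{-j_0/8}\delta_k .
\end{equation}
By \eqref{coarse}, $g$ is the sum of $g*\varphi$, which is $C$-Lipschitz in $u$, and a function $b$ with $|b|\le2K$. The Lipschitz part contributes at most $C|I_k|^{1/4}\|D\|_{I_k}$. It remains to estimate
$$X:=b(\cdot,U+\theta)-b(\cdot,\hat U+\theta).$$
The mollifications of $b$ converge to $b$ outside a null set, which $U+\theta$ and $\hat U+\theta$ avoid by Lemma~\ref{krylov}. We may thus assume that $b$ is Lipschitz, provided that our bound does not involve its Lipschitz constant.

Set $B^j_s(u):=(Q_j[b(\cdot,u+\theta)])_s$. For $s\in I'\in\cD_j$, this average includes an integration in $\zeta_{I'}$. Hence $|\nabla B^j|\le C2^{jH}$ and $|\nabla^2B^j|\le C2^{2jH}$. Define
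$$X^j:=B^j(Q_jU)-B^j(Q_j\hat U)=Q_j\big[B^{j+1}(Q_jU)-B^{j+1}(Q_j\hat U)\big].$$
By \eqref{bmo}, $Q_jU\to U$ and $Q_j\hat U\to\hat U$ in $L^2(\nu)$. Also $Q_j\theta\to\theta$, since each coordinate occurring in $\theta_s$ is left untouched by $Q_j$ for large $j$. As $b$ is Lipschitz, $X^j\to X$ in $L^2(\nu)$. The bounds on the derivatives give
\begin{align}
|X^j|&\le C2^{jH}|Q_jD|,\label{X1}\\
|Q_jX^{j+1}-X^j|&\le CQ_j\Big[2^{jH}|(Q_{j+1}-Q_j)D|\notag\\
&\hspace{20mm}+2^{2jH}|Q_jD|\,|(Q_{j+1}-Q_j)U|\Big].\label{X2}
\end{align}
Let $I\in\cD_i$ with $I\subset I_k$, and decompose
$$X=X^i+\sum_{j\ge i}(X^{j+1}-Q_jX^{j+1})+\sum_{j\ge i}(Q_jX^{j+1}-X^j).$$
By \eqref{X1}, $\|\int_IX^ids\|_{L^2}\le C2^{-i(1/2-H)}\|D\|_I$.

Next, the integral of $X^{j+1}-Q_jX^{j+1}$ over $[r,t)\in\cD_j$ is $\cG_r$-measurable, and its average given $\cG_t$ vanishes. These integrals are therefore orthogonal for distinct intervals of $\cD_j$. With \eqref{X1}, this gives
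$$\Big\|\int_I(X^{j+1}-Q_jX^{j+1})ds\Big\|_{L^2}\le C2^{-j(1/2-H)}\|D\|_I .$$

The product in \eqref{X2} is controlled by Fefferman's inequality. For $I'\in\cD_j$, Lemma~\ref{feff} and \eqref{bmo} give
$$\Big\|\int_{I'}|Q_jD|\,|(Q_{j+1}-Q_j)U|\,ds\Big\|_{L^2}\le C2^{-j}\|D\|_{I'} .$$
Summing over the $2^{j-i}$ intervals $I'\subset I$ with the Cauchy--Schwarz inequality, we obtain
$$\Big\|\int_I(Q_jX^{j+1}-X^j)ds\Big\|_{L^2}\le C2^{-i/2}\Big(2^{jH}\|D-Q_jD\|_I+2^{-j(1/2-2H)}\|D\|_I\Big).$$
Now take the $\ell^2$ sum over $I\subset I_k$, use \eqref{D}, and sum over $j\ge i$. Since $H\le1/8$, the result is $S_i(X,I_k)\le C2^{-3i/8}\delta_k$. This proves \eqref{claim}.

\smallskip
Step 4. \emph{Conclusion.} Choose $j_0$ so that the factor in \eqref{claim} is at most $1/4$. For the norm $\|X\|_*:=\sum_k2^k[X]_{I_k}$, we get
$$\|\Gamma f-\Gamma\hat f\|_*\le\tfrac12\|f-\hat f\|_*,\qquad f,\hat f\in\cC.$$
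This gives uniqueness in (i).

Put $f^m:=\Gamma^m0$. By Step 2, the iterates $U^m=U^{f^m}$ converge to a backward adapted $U$ at the rate stated in (ii). By \eqref{coarse}, the $|f^m|^2$ are uniformly integrable. Let $\Psi$ be the gauge given by Lemma~\ref{gauge}(ii) for the mollifications of $g$. Lemma~\ref{krylov} bounds $E\int_0^1\Psi(s,U^m_s+\theta_s)ds$ uniformly in $m$. As in Step 1 of the proof of Theorem~\ref{main}, $f^{m+1}$ converges to $f:=g(\cdot,U+\theta)$ in measure, and hence in $L^2(\nu)$. Thus $U=U^f$, which proves (i) and (ii).

For (iii), let $f_m$ be the fixed point associated with $g_m$. The set $\cC$ and the norm are the same for all $m$, so
$$\|f_m-f\|_*\le2\|g_m(\cdot,U+\theta)-g(\cdot,U+\theta)\|_* .$$
The right side tends to zero by Lemma~\ref{krylov} and dominated convergence. Step 2 converts this into convergence of the solutions.

Finally, the errors in (ii) are summable, so the iteration converges for $Q$-almost every $\zeta$. If $g$ does not depend on $y$, then $(Y^m+\eta\circ W,Z^m+\eta)$ are the Picard iterates for the terminal value $\xi+(\eta\circ W)_1$. This proves the last assertion. \qed

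\begin{remark}\rm
Uniqueness in (i) concerns backward adapted families of solutions. We do not claim that the equation has only one solution for an individual $\zeta$. By (iii), the family in (i) is the one selected by mollification of the generator.
\end{remark}

\section{Nonzero-sum games: existence of equilibria for almost every terminal payoff}

Consider $n$ players with compact metric action spaces $\mathbb A_i$, and put $\mathbb A:=\prod_i\mathbb A_i$. Let the drift $b(s,\omega,a)\in\R^d$ and the running payoffs $h(s,\omega,a)\in\R^n$ be predictable, and continuous in $a\in\mathbb A$.

A strategy of player $i$ is a predictable $\mathbb A_i$-valued process. For a profile $a$ of strategies, let $P^a$ be the Girsanov measure under which $W^a:=W-\int_0^\cdot b(s,a_s)ds$ is a Brownian motion. The payoff of player $i$ from a stopping time $\tau$ on is
$$V^i_\tau(a):=E^{P^a}\Big[\xi^i+\int_\tau^1h^i(s,a_s)\,ds\ \Big|\ \cF_\tau\Big].$$
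A profile $\hat a$ is a \emph{subgame perfect Nash equilibrium} if $V^i_\tau(a^i,\hat a^{-i})\le V^i_\tau(\hat a)$ almost surely for all $i$, $\tau$, and $a^i$.

The game in \emph{mixed strategies} is obtained by replacing each $\mathbb A_i$ by the space of probability measures on it, and integrating $b$ and $h$ against product measures. The players thus randomize independently, without a correlation device.

\begin{theorem}\label{game}
Let $p\in(1,\infty)$. Assume that $b$ is bounded and that $\int_0^1\max_a|h(s,a)|\,ds\in L^p$. Then the following assertions hold.

(i) For a prevalent set of terminal payoffs $\xi\in L^p$, the game has a subgame perfect Nash equilibrium in mixed strategies.

(ii) Suppose that, for every $(s,\omega,z)$, the static game with payoffs
$$\Pi^i(s,z,a):=z^i\cdot b(s,a)+h^i(s,a)$$
has a Nash equilibrium in $\mathbb A$, where $z^i$ is the $i$th row of $z$. Then assertion (i) holds in pure strategies.
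\end{theorem}

\noindent{\bf Proof.} By Glicksberg~\cite{Gli}, a game with compact metric action spaces and continuous payoffs has a mixed equilibrium. So (i) is (ii) applied to the game in mixed strategies, and it suffices to prove (ii).

The function
$$\sum_i\Big(\max_{a'\in\mathbb A_i}\Pi^i\big(s,z,(a',a^{-i})\big)-\Pi^i(s,z,a)\Big)$$
is measurable in $(s,\omega,z)$ and continuous in $a$, and its minimum over $\mathbb A$ is zero. It has a measurable minimizer $a^*(s,z)$, which is an equilibrium of the static game. The generator $g^i(s,z):=\Pi^i(s,z,a^*(s,z))$ does not depend on $y$, and it satisfies (L) with constant $\gamma$. By Theorem~\ref{main}, BSDE~\eqref{bsde} with $J=0$ has a solution with $(Y,Z\circ W)\in\cR^p\times\cH^p$ for a prevalent set of $\xi$.

For such a $\xi$, put $\hat a_s:=a^*(s,Z_s)$, and let $a=(a^i,\hat a^{-i})$. Then
$$Y^i_\tau=\xi^i+\int_\tau^1\big(g^i(s,Z_s)-Z^i_s\cdot b(s,a_s)\big)ds-\int_\tau^1Z^i_s\,dW^a_s .$$
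The first integrand is at least $h^i(s,a_s)$, with equality when $a=\hat a$. The density of $P^a$ has all moments, so the stochastic integral is a $P^a$-martingale by H\"older's inequality. Taking conditional expectations gives $V^i_\tau(a)\le Y^i_\tau=V^i_\tau(\hat a)$. \qed

\begin{remark}\rm
The verification argument is the standard one of \cite{HLP}, where the game is Markovian and the equilibrium Hamiltonians are assumed continuous in $z$. Here the coefficients may depend measurably on the whole path. Moreover, any measurable rule $a^*$ for choosing among the static equilibria may be prescribed in advance.
\end{remark}

\end{document}
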